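# Sharp rates for particle independent Metropolis–Hastings, and unbiased importance sampling under minimal assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deligiannidis, Jacob, Khribch and Wang proved that particle independent Metropolis–Hastings with $N$ particles is within $CN^{-1/2}t^{-(p-1)}$ of its target after $t$ steps, when the weight has $p\ge2$ moments. We find the exact worst-case order, jointly in $N$, $t$ and the size of the $p$-th moment. For a fixed moment and $t\ge1$ it is $(Nt)^{-\min\{(t+1)/2,\,p-1\}}$. We also find the exact order in $N$ for every individual weight distribution, with no moment assumption. For the associated unbiased estimator, we replace their efficiency condition, which requires $p>4$, by a necessary and sufficient one. Finally, we construct an unbiased estimator that attains the asymptotic efficiency of importance sampling whenever the asymptotic variance is finite.

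## 1. Setting and previous results

Let $q$ and $\pi=\omega q$ be probability measures, with $0<\omega<\infty$. For i.i.d. $X_i\sim q$ put
$$\omega_i=\omega(X_i),\qquad S_N=\sum_{i\le N}\omega_i,\qquad Z_N=\frac{S_N}{N},\qquad F_N=\frac1{S_N}\sum_{i\le N}\omega_if(X_i).$$
Thus $F_N$ is the self-normalized importance sampling (SNIS) estimator of $\pi(f)$. We write $\|\cdot\|$ for total variation distance, with values in $[0,1]$.

### 1.1 Convergence

Particle independent Metropolis–Hastings (PIMH) is the independence sampler with proposal $\bar q=q^{\otimes N}$ and target $\bar\pi=Z_N\bar q$. Let $P$ be its kernel and $(\mathbf X_t)$ the chain started from $\bar q$. Define
$$D_N(t)=\|\bar qP^t-\bar\pi\|,\qquad B_N(t)=\sup_{0\le f\le1}|\mathbb EF_N(\mathbf X_t)-\pi(f)|,\qquad m=N(t+1).$$
Here $m$ is the number of draws from $q$ used by time $t$. The bias $B_N(t)$ is also the distance between $\pi$ and the law of a particle selected from $\mathbf X_t$ in proportion to its weight. Clearly $B_N(t)\le D_N(t)$.

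The main convergence theorem of Deligiannidis, Jacob, Khribch and Wang [1, Theorems 4.1 and 4.2] states that $q(\omega^p)<\infty$, with $p>1$, implies
$$D_N(t)\le C\,N^{-\min\{1/2,\,(p-1)/p\}}(1+t)^{-(p-1)}.\tag{1}$$
For $N=1$ they show that the power of $t$ is optimal up to logarithms.

The best dependence on the number of particles that I know of comes from Zhu, Wang, Chen and Lu [2, Theorem 3], who analyse a path sampler through centred moments of its weight. Transposed to PIMH, a bound of their type reads $t^{-s}N^{-(s+1)/2}$ for $1\le s\le\min\{t,p-1\}$. I treat this as known. At best it gives $N^{-p/2}t^{-(p-1)}$.

Other results concern the two extreme cases.

- For $N=1$, bounds in terms of the tail of $\omega$ are given in [3, 4], and an exact expression for the distance in [5].
- For $t=0$, one has $B_N(0)\le Cq(\omega^2)/N$ [6].
- At equal budget, $N=1$ is at least as accurate as $t=0$ [4, 7].

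Block and Polyanskiy [8] give lower bounds for arbitrary rules that select one of $m$ draws.

### 1.2 Bias removal

Call a finite tuple of draws from $q$ a *block*. Let $w(\xi)$ be proportional to the total weight of the block $\xi$, and let $F(\xi)$ be its SNIS estimate. Take i.i.d. blocks $\xi_0,\xi_1,\dots$ and independent uniforms $U_1,U_2,\dots$. Set
$$V_t=\frac{w(\xi_t)}{U_t},\qquad Y_1=\xi_1,\qquad Y_t=\begin{cases}\xi_t&\text{if }V_t>w(Y_{t-1}),\\ Y_{t-1}&\text{otherwise.}\end{cases}\tag{2}$$
Let $\tau_z=\min\{t\ge1:V_t>z\}$ and $\tau=\tau_{w(\xi_0)}$. The coupling estimator of Middleton et al. [9], based on Glynn and Rhee [10], is
$$H=F(\xi_0)+\sum_{t=1}^{\tau-1}\{F(\xi_0)-F(Y_t)\}.\tag{3}$$
Define $(H',\tau')$ by exchanging $\xi_0$ and $\xi_1$. The symmetrized estimator of [1] is $\tilde H=(H+H')/2$. Since $\min(\tau,\tau')=1$, it uses $\tau+\tau'$ blocks. Its *cost* is the number of draws from $q$. For blocks of size $N$ we write $H_N$ and $\tilde H_N$.

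Assume $\pi(|f|)<\infty$, and put
$$\bar f=f-\pi(f),\qquad \sigma^2=q(\omega^2\bar f^2),\qquad \mathrm{MSE}_N=\mathbb E(F_N-\pi(f))^2 .$$
Propositions 5.4 and 5.6 of [1] show that $\tilde H_N$ is asymptotically as efficient as SNIS if
$$q(\omega^p)<\infty,\qquad q(|f|^r)<\infty,\qquad 2p+4r+4<rp.\tag{4}$$
This forces $p>4$, even for bounded $f$. Their result for inverse normalizing constants (Proposition 5.7) also requires $p>4$, although their experiments suggest this is unnecessary.

Among alternative estimators, the guarantees for the multilevel estimator [11] require $p>2$ and tuning that depends on the moments. Taylor-series estimators [12] need an expansion point in a range that depends on the unknown law.

## 2. New results

For integers $k\ge1$ define the non-increasing functions
$$\varepsilon_k(x)=\pi\big[(1\wedge\omega/x)^k\big],\qquad \Phi_k(x)=\varepsilon_1(x)^{(k+1)/2}+\varepsilon_k(x).$$

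**Theorem 1 (every weight distribution).** Let $k\ge1$ be an integer.

(a) There is a constant $C_k$, depending only on $k$, such that for all $\pi,q,N$,
$$D_N(t)\le C_k\Phi_k(m)\quad(t\ge k),\qquad B_N(t)\le C_k\Phi_k(m)\quad(t\ge k-1).$$

(b) For every fixed pair $\pi\ne q$, as $N\to\infty$,
$$D_N(k)\asymp B_N(k-1)\asymp\Phi_k(N).$$

(c) Suppose $x\mapsto\pi(\omega>x)$ is regularly varying with index $-\beta\le0$, and $k>2\beta-1$. Then, uniformly in $N\ge1$ and $t\ge k$,
$$D_N(t)\asymp B_N(t)\asymp\pi(\omega>m).$$

In (b) and (c) the implied constants may depend on $\pi,q,k$.

**Theorem 2 (sharp form of (1)).** Let $p>1$, $R\ge2$ and $\rho=1\wedge R/m$. Take suprema over all pairs with $q(\omega^p)\le R^{p-1}$. For all $N\ge1$, with implied constants depending only on $p$,
$$\begin{aligned}
\sup D_N(t)&\asymp\rho^{\min\{(t+1)/2,\;p-1\}}&&(t\ge1),\\
\sup D_N(0)&\asymp\rho^{\min\{1/2,\;(p-1)/p\}},\\
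\sup B_N(t)&\asymp\rho^{\min\{(t+2)/2,\;p-1\}}&&(t\ge0).
\end{aligned}$$

For $t\ge\max\{1,2p-3\}$, the correct power of $N$ is therefore $N^{-(p-1)}$. This improves (1) for every $p>1$, and it improves $N^{-p/2}$ for every $p>2$.

The lower bound $\rho^{p-1}$ holds for every rule that selects one of $m$ draws. So once $t\ge2p-4$, PIMH is minimax optimal among such rules up to a constant, whatever the value of $N$.

**Theorem 3 (exact conditions for the coupling estimator).** Assume only $\pi(|f|)<\infty$, and let $\delta_N=D_N(0)<1$.

(a) For every $N$,
$$\frac{1-\delta_N}{10}\Big(\mathrm{MSE}_N+\frac{\sigma^2}N\Big)\le\mathbb E(H_N-\pi(f))^2\le\frac{90}{(1-\delta_N)^4}\Big(\mathrm{MSE}_N+\frac{\sigma^2}N\Big).$$
Thus $H_N\in L^2$ if and only if $\sigma^2$ and $\mathrm{MSE}_N$ are finite. In that case $H_N$ and $\tilde H_N$ are unbiased.

(b) Suppose $\sigma^2<\infty$. Then
$$N\,\mathbb E(H_N-\pi(f))^2\to\sigma^2\quad\Longleftrightarrow\quad N\,\mathrm{MSE}_N\to\sigma^2 .$$
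When these hold, $\mathbb E[\mathrm{cost}]\cdot\operatorname{Var}(\tilde H_N)\to\sigma^2$.

(c) The conditions in (b) hold if $\sigma^2<\infty$ and either $q(f^2)<\infty$ or $q(\omega^{-\gamma})<\infty$ for some $\gamma>0$.

In particular, (4) can be replaced by $\sigma^2+q(f^2)<\infty$. For bounded $f$, the requirement $p>4$ becomes $p=2$. This is best possible: if $q(\omega^2)=\infty$, then $f=\mathbf 1\{\omega>1\}$ has $\sigma^2=\infty$.

The remaining condition on $\mathrm{MSE}_N$ can be removed by changing the blocks. Let $\omega_u=\mathcal Z\omega$ be the computable weight, with $\mathcal Z$ unknown, and fix $b>0$. A *stopped block* is $(X_1,\dots,X_\kappa)$, where
$$\kappa=\min\Big\{j:\sum_{i\le j}\omega_u(X_i)\ge b\Big\}.$$
Meketon and Heidelberger [13] used this stopping rule to reduce the bias of regenerative ratio estimators. Let $\tilde H^{(b)}$ be the symmetrized estimator built from stopped blocks. It uses only ratios of total block weights, so it can be computed without knowing $\mathcal Z$.

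**Theorem 4 (efficient debiasing whenever $\sigma^2<\infty$).** If $\pi(|f|)<\infty$, then for every $b>0$ the estimator $\tilde H^{(b)}$ is unbiased and has finite expected cost. If also $\sigma^2<\infty$, then it has finite variance for every $b>0$, and
$$\mathbb E[\mathrm{cost}]\cdot\operatorname{Var}(\tilde H^{(b)})\to\sigma^2\qquad(b\to\infty).$$

Taking $f=1/\omega_u$ gives an unbiased estimator of $1/\mathbb EW$ for any positive random variable $W$ of finite variance. It has finite variance and finite expected cost for every $b$, and their product tends to the delta-method value $\operatorname{Var}(W)/(\mathbb EW)^4$.

This covers cases where SNIS is not even integrable. For example, let $W$ be bounded with $\mathbb P(W\le u)\ge1/\log(1/u)$ for small $u$. Then the reciprocal of the sample mean has infinite expectation for every $N$.

## 3. The general independence sampler

Let $\mu$ be a probability measure, and let $w>0$ satisfy $\mu(w)=1$. Put $\nu=w\mu$, and use construction (2) with $\xi_t\sim\mu$. Then $Y_n\sim\mu P^{n-1}$, where $P$ is the independence kernel with target $\nu$. Define
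$$\ell(v)=\mu(w\wedge v),\qquad a(v)=\frac{\ell(v)}v,\qquad r(v)=1-a(v)=\mu\big[(1-w/v)_+\big].$$
The function $r$ is non-decreasing, and $\tau_z$ is geometric with parameter $a(z)$. Also put
$$\delta=r(1)=\mu[(1-w)_+]=\mu[(w-1)_+]=\|\mu-\nu\|<1 .$$

I do not claim the next lemma as new. Its formula goes back to Smith and Tierney [14]; see also [5]. Conditioning on the largest score is the idea of [4].

**Lemma 1.** For $n\ge1$ and $z\in(0,\infty]$, with $\tau_\infty=\infty$,
$$\mathbb P(Y_n\in dy,\ \tau_z>n)=\nu(dy)\int_0^z\mathbf 1\{v>w(y)\}\,\frac{n\,r(v)^{n-1}}{v^2}\,dv.\tag{5}$$
Moreover,
$$\tfrac12\delta^n\le\tfrac12\nu\big(r(w)^n\big)\le\|\mu P^{n-1}-\nu\|\le\nu\big(r(w)^n\big).\tag{6}$$

*Proof.* The pair $(\xi_t,V_t)$ has law $\nu(dy)\mathbf 1\{v>w(y)\}v^{-2}dv$. So $V_t$ has distribution function $r$ and density
$$r'(v)=\nu(w<v)/v^2.\tag{7}$$
Given $V_t=v$, the law of $\xi_t$ is $\nu_v:=\nu(\,\cdot\mid w<v)$.

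Condition on $M:=\max_{1\le t\le n}V_t=v$ and on the index $J$ attaining the maximum. All earlier proposals have weight below $v$, so $Y_J=\xi_J\sim\nu_v$. The later pairs are i.i.d., conditioned on $V_t<v$. From a state $x$ with $w(x)<v$, such a pair produces an accepted move to $dy$ with probability
$$\frac{\nu(dy)}{r(v)}\Big(\frac1{w(x)\vee w(y)}-\frac1v\Big)_+ .$$
This kernel is $\nu_v$-reversible, so $Y_n\sim\nu_v$ given $M=v$. Since $M$ has density $nr^{n-1}r'$ and $\{\tau_z>n\}=\{M\le z\}$, formula (5) follows.

We have $\|\nu_v-\nu\|=\nu(w\ge v)$ and $\mathbb E\,\nu(w\ge M)=\nu(r(w)^n)$. This gives the last inequality in (6).

For the middle inequality, use the $[0,1]$-valued test function
$$\chi(y)=\nu(w<w(y))+\tfrac12\nu(w=w(y)).$$
By symmetry, $\nu(\chi)=\frac12$ and $\nu_v(\chi)=\frac12\nu(w<v)$. Hence $\nu(\chi)-\mathbb E\chi(Y_n)=\frac12\nu(r(w)^n)$.

Finally, the last inequality with $n=1$ gives $\nu(r(w))\ge\delta$. Jensen's inequality then gives the first. ∎

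## 4. Proof of Theorem 1

Apply Section 3 with $(\mu,w)=(\bar q,Z_N)$ and $n=t+1$, so that $m=Nn$. Under $\bar\pi$, the variable $Z_N$ has the law of
$$Z^*=(\omega^*+S_{N-1})/N,$$
where $\omega^*$ has the law of $\omega$ under $\pi$ and is independent of $(\omega_i)$.

Let $T(z)=\int_z^\infty nr(v)^{n-1}v^{-2}dv$. By (5) and exchangeability,
$$\mathbb EF_N(\mathbf X_t)=\mathbb E[T(Z_N)\,\omega_Nf(X_N)].$$
So the selected particle has density $\vartheta(\omega)$ with respect to $\pi$, and
$$B_N(t)=\tfrac12\pi\big(|\vartheta(\omega)-1|\big),\qquad\text{where }\ \vartheta(u)=\mathbb E\,T\Big(\frac{u+S_{N-1}}N\Big).\tag{8}$$
The function $\vartheta$ is non-increasing.

We use Rosenthal's inequality: for independent centred $\zeta_i$ and $s\ge2$,
$$\mathbb E\Big|\sum\zeta_i\Big|^s\le C_s\Big\{\Big(\sum\mathbb E\zeta_i^2\Big)^{s/2}+\sum\mathbb E|\zeta_i|^s\Big\}.$$

### 4.1 Part (a)

Here $C$ depends only on $k$. We truncate the individual weights at the total budget $m$. Put $\varepsilon=\varepsilon_1(m)$ and $\hat S=\sum_{i\le N}(\omega_i\wedge m)$.

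For every $j\ge1$ we have $q[(\omega\wedge m)^{j+1}]\le m^j\varepsilon_j(m)$ and $\pi(\omega>m)\le\varepsilon_j(m)$. Since $N\le m$, it follows that
$$0\le N-\mathbb E\hat S\le N\varepsilon,\qquad\operatorname{Var}\hat S\le Nm\varepsilon,\qquad\mathbb P(\hat S\ne S_N)\le\varepsilon_k(m).\tag{9}$$
Rosenthal's inequality gives
$$\mathbb E|\hat S-\mathbb E\hat S|^{k+1}\le Cm^{k+1}\Phi_k(m).\tag{10}$$

**Lemma 2.** For $z>0$ and $1\le j\le n$,
$$r(z)^n\le(4j)^j\Big(\sqrt\varepsilon+\min\Big\{1,\frac{(z-1)_+}n\Big\}\Big)^j.$$

*Proof.* Let $y=\sqrt\varepsilon+(z-1)_+/n$. We may assume $y\le1/4$, since otherwise the right side is at least $1$. Put $z'=1+ny\ge z$. By (9) and the inequality $(x-c)_+\le x^2/(4c)$,
$$\mathbb E(Z_N-z')_+\le\varepsilon+\mathbb E\Big(\frac{\hat S-\mathbb E\hat S}N-ny\Big)_+\le\varepsilon+\frac{\varepsilon}{4y}\le\frac y2 .$$
Therefore
$$r(z)\le r(z')=\frac{z'-1+\mathbb E(Z_N-z')_+}{z'}\le\frac{ny+y/2}{1+ny}\le\Big(1+\frac1{2ny}\Big)^{-1}.$$
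Now apply $(1+x/n)^n\ge(1+x/j)^j\ge(x/j)^j$ with $x=1/(2y)$. ∎

Define the independent variables
$$Q=\sqrt\varepsilon+\min\{1,(S_N-N)_+/m\},\qquad Q^*=\min\{1,\omega^*/m\}.$$
On $\{\hat S=S_N\}$ we have $(S_N-N)_+\le|\hat S-\mathbb E\hat S|$. So (9), (10) and Lemma 2 give
$$\mathbb EQ^{k+1}\le C\Phi_k(m),\qquad r(Z^*)^n\le(4j)^j(Q+Q^*)^j\quad(1\le j\le n).\tag{11}$$
Also $\mathbb E(Q^*)^j=\varepsilon_j(m)$.

If $t\ge k$, take $j=k+1$. Then (6) yields
$$B_N(t)\le D_N(t)\le\mathbb E\,r(Z^*)^n\le C\Phi_k(m).$$

It remains to bound $B_N(k-1)$, so let $n=k$. We may assume $\varepsilon\le1/4$, since otherwise $\Phi_k(m)\ge2^{-k-1}$. Put $\tilde T(z)=T(z\vee\frac12)$ and $c_*=\mathbb E\tilde T(S_{N-1}/N)$. Since $\pi(\vartheta(\omega))=1$, equation (8) gives
$$B_N(k-1)\le\pi(|\vartheta(\omega)-c_*|)\le\mathbb E\big[(T-\tilde T)(Z^*)\big]+\mathbb E\big[\tilde T(S_{N-1}/N)-\tilde T(Z^*)\big].$$

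The first term equals $\mathbb E[Z_N(T-\tilde T)(Z_N)]$. Since $T(z)\le k/z$, it is at most
$$k\,\mathbb P(Z_N<\tfrac12)\le k\,\mathbb P(|\hat S-\mathbb E\hat S|>N/4)\le C\Phi_k(m),$$
by (9), (10) and $m=kN$.

By (11) with $j=n$, the integrand of the second term is at most
$$k\,r(Z^*)^{k-1}\min\{2,4\omega^*/N\}\le CQ^*(Q+Q^*)^{k-1}.$$
By independence, its expectation is at most $C\{\varepsilon\,\mathbb EQ^{k-1}+\varepsilon_k(m)\}$. As $\varepsilon\le Q^2$, this is at most $C\Phi_k(m)$. ∎

### 4.2 Part (b)

The upper bounds follow from (a), because $\Phi_k(m)\le\Phi_k(N)$. For the lower bounds, constants may depend on $\pi,q,k$, and $N$ is large. Write $\varepsilon_j=\varepsilon_j(N)$, which tends to $0$.

Set $\eta=\sqrt{\varepsilon_1}$ if $k\ge2$ and $\varepsilon_k\le\varepsilon_1^{(k+1)/2}$, and set $\eta=0$ otherwise. With the convention $0^0=1$, in all cases
$$\Phi_k(N)\le2\varepsilon_k+\eta^{k-1}\varepsilon_1.\tag{12}$$

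**Step 1: anticoncentration.** Let $S=S_{N-1}$, and let $S'$ be an independent copy. We claim that
$$\mathbb P(S-S'\ge c\eta N)\ge c.\tag{13}$$
For $\eta=0$ this follows from symmetry. Suppose $\eta>0$, and let $\Delta$ be the difference $S-S'$ after truncating every weight at $N$. We have
$$q[(\omega\wedge N)^2]\ge N\{\varepsilon_1-\pi(\omega>N)\}\ge N(\varepsilon_1-\varepsilon_k)\ge N\varepsilon_1/2 .$$
Moreover $q[(\omega\wedge N)^2]\uparrow q(\omega^2)\in(1,\infty]$, while $q(\omega\wedge N)\le1$. Hence $\operatorname{Var}_q(\omega\wedge N)\ge cN\varepsilon_1$, and so $\mathbb E\Delta^2\ge c(\eta N)^2$.

Rosenthal's inequality gives $\mathbb E|\Delta|^{k+1}\le CN^{k+1}\Phi_k(N)\le C(\eta N)^{k+1}$. Since $k+1>2$, the Paley–Zygmund inequality (in its Hölder form) and symmetry give $\mathbb P(\Delta\ge c\eta N)\ge c$. Finally, $\mathbb P(\Delta\neq S-S')\le2\varepsilon_k\to0$. This proves (13).

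**Step 2: lower bounds on $r$ and $r'$.** Put $Z^\circ=(1+S)/N$ and $Z'=(\omega'+S')/N$, where $\omega'$ is a further independent weight drawn under $q$. Both variables tend to $1$ in probability, and $\mathbb P(\omega'\le1)>0$. By (13), for some $c_0>0$,
$$\mathbb P\big(\tfrac12\le Z'\le Z^\circ-c\eta,\ Z^\circ\le2\big)\ge2c_0 .$$
So there is a set $\mathcal G\subset[\frac12,2]$ such that $\mathbb P(Z^\circ\in\mathcal G)\ge c_0$, and $\mathbb P(\frac12\le Z'\le z-c\eta)\ge c_0$ for every $z\in\mathcal G$.

Since $Z'$ has the law of $Z_N$, the definition of $r$ and (7) give
$$r(z+y)\ge c(y+\eta),\qquad r'(z+y)\ge c\qquad(z\in\mathcal G,\ 0<y\le1).\tag{14}$$

**Step 3: reduction to one weight.** Let $x_u=\min\{1,(u-1)_+/N\}$ and
$$I(u)=\int_0^{x_u}(y+\eta)^{k-1}dy\ \ge\ c\,(x_u^k+\eta^{k-1}x_u).$$

For $t=k-1$, equations (8) and (14) give $\vartheta(1)-\vartheta(u)\ge cI(u)$ for $u>1$. Consequently
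$$\begin{aligned}
2B_N(k-1)&\ge\iint\big(\vartheta(\omega(x'))-\vartheta(\omega(x))\big)_+\,\pi(dx)\pi(dx')\\
&\ge c\,\pi(\omega\le1)\,\pi(I(\omega))\ \ge\ c\,q[(\omega-1)_+I(\omega)].
\end{aligned}$$

For $D_N(k)$, use (6), the inequality $zr(z)\ge z-1$, exchangeability, and the independence of $\omega_N$ and $Z^\circ$:
$$\begin{aligned}
2D_N(k)&\ge\mathbb E[Z_Nr(Z_N)^{k+1}]\ \ge\ \mathbb E[(Z_N-1)r(Z_N)^k]\\
&=\mathbb E\Big[(\omega_N-1)\Big\{r\Big(Z^\circ+\frac{\omega_N-1}N\Big)^k-r(Z^\circ)^k\Big\}\Big].
\end{aligned}$$
The last integrand is nonnegative. Restricting it to $\{Z^\circ\in\mathcal G,\ \omega_N>1\}$ and using (14), we again obtain the lower bound $c\,q[(\omega-1)_+I(\omega)]$.

**Step 4: conclusion.** For $j\ge1$, the quantity $q[(\omega-1)_+x_\omega^j]$ is at least
$$2^{-j-1}\pi[(1\wedge\omega/N)^j;\ \omega\ge2].$$
It is also at least $cN^{-j}$, because $q(\omega>1)>0$. The set $\{\omega<2\}$ contributes at most $2^jN^{-j}$ to $\varepsilon_j$. Hence $q[(\omega-1)_+x_\omega^j]\ge c\,\varepsilon_j$.

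Both lower bounds of Step 3 are therefore at least $c(\varepsilon_k+\eta^{k-1}\varepsilon_1)$. By (12), this is at least $c\,\Phi_k(N)$. ∎

### 4.3 Part (c)

A point selected in any way from $m$ draws of $q$ lies in a set $A$ with probability at most $mq(A)$. Taking $A=\{\omega\ge2m\}$ gives
$$B_N(t)\ge\pi(A)-mq(A)\ge\tfrac12\pi(\omega\ge2m).\tag{15}$$
By regular variation, this proves the lower bound.

For the upper bound, Karamata's theorem gives, for $j>\beta$,
$$\varepsilon_j(m)=m^{-j}\int_0^mjx^{j-1}\pi(\omega>x)\,dx\sim\frac j{j-\beta}\,\pi(\omega>m).$$
This applies to $j=k$. If $\beta<1$, it also applies to $j=1$.

If $\beta\ge1$, choose $\gamma<1$ with $\gamma(k+1)/2>\beta$. Then $\pi(\omega^\gamma)<\infty$ and $\varepsilon_1(m)\le\pi(\omega^\gamma)m^{-\gamma}$, so $\varepsilon_1(m)^{(k+1)/2}=o(\pi(\omega>m))$.

In both cases $\Phi_k(m)\le C\pi(\omega>m)$ for all integers $m\ge1$, and (a) completes the proof. ∎

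## 5. Proof of Theorem 2

**Upper bounds.** The hypothesis says $\pi(\omega^{p-1})\le R^{p-1}$. By Jensen's inequality,
$$\varepsilon_j(x)\le(1\wedge R/x)^{\min\{j,\,p-1\}},\qquad\text{so}\qquad\Phi_k(m)\le2\rho^{\min\{(k+1)/2,\;p-1\}}.$$
Apply Theorem 1(a), with $k=\min\{t,\lceil2p\rceil\}$ for $D_N(t)$ and $k=\min\{t+1,\lceil2p\rceil\}$ for $B_N(t)$.

For $D_N(0)=\mathbb E(1-Z_N)_+$, truncate the weights at an arbitrary level $x$, as in (9). This gives
$$D_N(0)\le\varepsilon_1(x)+\sqrt{x\varepsilon_1(x)/N}.$$
Take $\gamma=\min\{1,p-1\}$ and $x^{1+\gamma}=NR^\gamma$. The right side is then at most $2(R/N)^{\gamma/(1+\gamma)}$, as required.

**Lower bounds from a rare large weight.** Work on $\{0,1\}$. For $\Lambda\ge R$ set
$$\omega(1)=\Lambda,\qquad\pi(\{1\})=\theta:=c_p(R/\Lambda)^{p-1},\qquad c_p=\tfrac12(1-2^{1-p}).$$
Then $q(\{1\})=\theta/\Lambda$ and $0<\omega(0)\le1-\theta/2$. The pair is admissible, because $q(\omega^p)\le1+c_pR^{p-1}\le R^{p-1}$.

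With $\Lambda=2(m\vee R)$, inequality (15) gives
$$D_N(t)\ge B_N(t)\ge2^{-p}c_p\,\rho^{p-1}.\tag{16}$$

For $t=0$ and $N\ge R$, take instead $\Lambda=R(N/R)^{1/p}$. Then $Nq(\{1\})=c_p\le\frac12$, so all particles equal $0$ with probability at least $\frac12$. Hence
$$D_N(0)\ge\theta/4=c_p\,\rho^{(p-1)/p}/4 .$$
For $t=0$ and $N<R$ we have $\rho=1$, and (16) suffices.

**Lower bounds from Gaussian fluctuations.** It remains to obtain the orders $\rho^{(t+1)/2}$ for $D_N(t)$ and $\rho^{(t+2)/2}$ for $B_N(t)$ when $t\le2p$. Take
$$\omega(0)=\tfrac12,\qquad\omega(1)=R,\qquad q(\{1\})=\alpha:=\frac1{2R-1}\le\frac13 .$$
This pair is admissible, and $\pi(\{1\})\in[\frac12,\frac23]$. Put $\lambda=N\alpha$. Then $Z_N=\frac12+K/(2\lambda)$ with $K\sim\mathrm{Bin}(N,\alpha)$. Let $K'\sim\mathrm{Bin}(N-1,\alpha)$.

By the Berry–Esseen theorem, there are absolute constants $c,\lambda_0>0$ such that, for $\lambda\ge\lambda_0$,
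$$\delta=\frac{\mathbb E(\lambda-K)_+}{2\lambda}\ge c\lambda^{-1/2},\qquad\mathbb P(\lambda\le K'\le2\lambda-1)\ge\tfrac13 .$$
If $\lambda<\lambda_0$, then $\rho$ is bounded below in terms of $p$, and (16) suffices.

If $\lambda\ge\lambda_0$, then (6) gives $D_N(t)\ge\delta^{t+1}/2$. Also, (8) gives
$$B_N(t)=\pi(\{0\})\pi(\{1\})\ \mathbb E\int_{\frac12+\frac{K'}{2\lambda}}^{\frac12+\frac{K'+1}{2\lambda}}\frac{(t+1)r(v)^t}{v^2}\,dv\ \ge\ \frac{c\,\delta^t}\lambda .$$
Indeed, with probability at least $\frac13$ the interval of integration lies in $[1,\frac32]$, where $r\ge\delta$. Since $1/\lambda\ge\rho$ and $t\le2p$, both bounds follow. ∎

## 6. A variance inequality for the coupling estimator

The proof in [1] bounds the summands of (3) separately. We instead compute the second moment of their sum, which retains the cancellation between them.

Return to the general setting of Section 3. Let $F$ satisfy $\nu(|F|)<\infty$, define $H$ by (3), and put
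$$h=F-\nu(F),\qquad\psi=(1\vee w)|h|,\qquad d=\frac{|w-1|}{1\vee w}\in[0,1].$$

**Proposition 3.**

(i) $\mathbb E\tau\le(1+\delta)/(1-\delta)$. If $\mu(\psi)<\infty$, then $H$ is integrable and $\mathbb EH=\nu(F)$.

(ii) If $\mu(\psi^2)<\infty$, then
$$\mathbb E\big(H-F(\xi_0)\big)^2\le\frac{22}{(1-\delta)^4}\,\mu\big[(\delta+d)\psi^2\big].$$

(iii) $\mu(\psi^2)\le5(1-\delta)^{-1}\,\mathbb E(H-\nu(F))^2$.

*Proof.* The function $\ell$ is concave and non-decreasing, with $\ell(0)=0$, $\ell(1)=1-\delta$ and $\ell(\infty)=1$. So $\ell(v)\ge(1-\delta)(1\wedge v)$, and therefore
$$\frac1{a(w)}\le\frac{1\vee w}{1-\delta},\qquad r(w)\le\delta+d,\qquad1-\ell(w)\le\delta+d.\tag{17}$$
Put
$$\phi=\frac h{a(w)},\qquad A_z=\sum_{t=1}^{\tau_z-1}h(Y_t),\qquad L(z)=\int_1^z\frac{dv}{\ell(v)^2}.$$
Then $|\phi|\le\psi/(1-\delta)$ and $H-\nu(F)=\tau h(\xi_0)-A_{w(\xi_0)}$.

**(i)** The bound on $\mathbb E\tau=\mu(1/a(w))$ follows from (17). Summing (5) over $n$ gives the occupation measure
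$$\Gamma_z(dy):=\mathbb E\sum_{t=1}^{\tau_z-1}\mathbf 1\{Y_t\in dy\}=\big(L(z)-L(w(y))\big)_+\,\nu(dy).\tag{18}$$
Since $\ell'(v)=\mu(w>v)$ almost everywhere, averaging over $z=w(\xi_0)$ gives
$$\mathbb E\,\Gamma_{w(\xi_0)}(dy)=\nu(dy)\int_{w(y)}^\infty\frac{\ell'(v)}{\ell(v)^2}\,dv=\frac{1-\ell(w(y))}{a(w(y))}\,\mu(dy).\tag{19}$$
The last density equals $1/a(w)-w$. If $\mu(\psi)<\infty$, it follows that
$$\mathbb EA_{w(\xi_0)}=\mu(\phi)-\nu(h)=\mu(\phi)=\mathbb E[\tau h(\xi_0)],$$
with all terms absolutely integrable. This proves (i).

**A path identity.** Assume $\mu(\psi)<\infty$. By (5),
$$\mathbb P(Y_t\in dy,\ \tau_z>t)\le t\,r(z)^{t-1}\mu(dy).\tag{20}$$
Hence $s(z):=\mathbb EA_z=\Gamma_z(h)$ is well defined for every finite $z$.

Let $Y^x$ be the chain started from $x$ at time $0$ and driven by the same pairs $(\xi_t,V_t)_{t\ge1}$. It stays at $x$ before time $\tau_{w(x)}$, and equals $Y$ from that time on. Therefore
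$$G(x):=h(x)+\sum_{t\ge1}\{h(Y^x_t)-h(Y_t)\}=\tau_{w(x)}h(x)-A_{w(x)}$$
has mean $g(x):=\phi(x)-s(w(x))$. For $z\ge w(x)$ it follows that
$$\mathbb E\sum_{t=0}^{\tau_z-1}h(Y_t^x)=\mathbb E[G(x)+A_z]=g(x)+s(z).\tag{21}$$

**(ii)** Write
$$A_z^2=\sum_{t=1}^{\tau_z-1}h(Y_t)\Big\{2\sum_{u=t}^{\tau_z-1}h(Y_u)-h(Y_t)\Big\}.$$
This double sum is absolutely integrable, because Cauchy–Schwarz and (20) give
$$\mathbb E\Big(\sum_{t<\tau_z}|h(Y_t)|\Big)^2\le\sum_{t\ge1}\Big(t+\frac1{a(z)}\Big)\,t\,r(z)^{t-1}\mu(h^2)<\infty .$$
On $\{t<\tau_z\}$ we have $w(Y_t)\le z$. The Markov property and (21) therefore yield
$$\mathbb EA_z^2=2s(z)^2+\Gamma_z(2hg-h^2).$$
Average this over $z=w(\xi_0)$ using (19). Since $2|\phi g|\le3\phi^2+s(w)^2$, we obtain
$$\mathbb EA_{w(\xi_0)}^2\le3\mu\big(s(w)^2\big)+3\mu\big[(1-\ell(w))\phi^2\big].\tag{22}$$

To bound $s$, use $\nu(h)=0$ to subtract a constant in (18):
$$s(z)=\mu\Big[hw\,\big\{(L(z)-L(w))_+-L(z)_+\big\}\Big].$$
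Where $w\le1$, the term in braces has absolute value at most
$$|L(w)|\le(1-\delta)^{-2}(1/w-1).$$
Where $w>1$, its absolute value is
$$\min\{L(z)_+,L(w)\}\le(1-\delta)^{-2}\sqrt{(z-1)_+(w-1)} .$$
By Cauchy–Schwarz,
$$s(z)^2\le\frac{\mu(\psi^2)}{(1-\delta)^4}\,\mu\big[(1-w)_+^2+(z-1)_+(w-1)_+\big]\le\frac{\delta\,(1\vee z)\,\mu(\psi^2)}{(1-\delta)^4}.$$
Since $\mu(1\vee w)\le2$,
$$\mu\big(s(w)^2\big)\le2\delta(1-\delta)^{-4}\mu(\psi^2).\tag{23}$$

Finally, $\tau$ is geometric given $\xi_0$, so
$$\mathbb E[(\tau-1)^2h(\xi_0)^2]=\mu[r(w)(1+r(w))\phi^2]\le2\mu[r(w)\phi^2].$$
As $H-F(\xi_0)=(\tau-1)h(\xi_0)-A_{w(\xi_0)}$, inequality (22) gives
$$\mathbb E(H-F(\xi_0))^2\le4\mu[r(w)\phi^2]+6\mu[(1-\ell(w))\phi^2]+6\mu(s(w)^2).$$
Now (17) and (23) prove (ii).

**(iii)** Suppose $e:=\mathbb E(H-\nu(F))^2<\infty$. By (17),
$$\mathbb P\big(H=F(\xi_0)\mid\xi_0\big)\ge\mathbb P(\tau=1\mid\xi_0)\ge1-\delta\qquad\text{on }\{w(\xi_0)\le1\}.\tag{24}$$
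Hence $\mu(h^2;\,w\le1)\le e/(1-\delta)$. Together with $\nu(|h|)<\infty$, this shows that $\mu(\psi)<\infty$. Thus $g(\xi_0)=\mathbb E[H-\nu(F)\mid\xi_0]$, and so $\mu(g)=0$ and $\mu(g^2)\le e$.

Condition on the first step in the definition of $G(x)$. If the first proposal $y$ is accepted, the sum vanishes. If it is rejected, the sum has conditional mean $g(x)-g(y)$. Therefore
$$g(x)=h(x)+\int\Big(1-\frac{w(y)}{w(x)}\Big)_+\{g(x)-g(y)\}\,\mu(dy).$$
Since $\mu(g)=0$, this rearranges to
$$w(x)h(x)=\int\big(w(x)\wedge w(y)\big)\{g(x)-g(y)\}\,\mu(dy).$$
Using $\ell\le1$ and $u\wedge v\le\sqrt{uv}$, we get $|wh|\le|g|+\sqrt{w\,\mu(g^2)}$. Hence $\mu(w^2h^2)\le4e$. Adding the bound on $\{w\le1\}$ proves (iii). ∎

## 7. Proofs of Theorems 3 and 4

Below, "UI" means uniformly integrable from some index on. We use a standard fact: nonnegative variables that converge in law to an integrable limit are UI if and only if their means converge to the mean of the limit.

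Put $\Sigma_j=\sum_{i\le j}\omega_i\bar f(X_i)$. If $\sigma^2<\infty$, this fact and the central limit theorem show that $\Sigma_j^2/j$ is UI.

**Lemma 4.** Consider a sequence of block distributions with finite mean sizes $\bar N$. Suppose that $\delta\to0$, that $\bar N\mu(w^2h^2)=\sigma^2<\infty$, and that $\bar N\psi(\xi_0)^2$ is UI. Then
$$\bar N\operatorname{Var}(H)\to\sigma^2,\qquad\mathbb E[\mathrm{cost}]\cdot\operatorname{Var}(\tilde H)\to\sigma^2 .$$

*Proof.* We have $0\le d\le1$ and $\mu(d)\le2\delta\to0$. Uniform integrability therefore gives $\bar N\mu[(\delta+d)\psi^2]\to0$. Also $|h-wh|=d\psi$. By Proposition 3(ii),
$$H-\nu(F)=(wh)(\xi_0)+o_{L^2}(\bar N^{-1/2}).$$
The same holds for $H'$ with $\xi_1$ in place of $\xi_0$. The two leading terms are independent and centred, each with variance $\sigma^2/\bar N$. So $\bar N\operatorname{Var}(H)\to\sigma^2$ and $2\bar N\operatorname{Var}(\tilde H)\to\sigma^2$.

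Whether a block is drawn depends only on earlier blocks and uniforms. Hence
$$\mathbb E[\mathrm{cost}]=\bar N\,\mathbb E(\tau+\tau')=2\bar N\,\mathbb E\tau,\tag{25}$$
and $\mathbb E\tau\to1$ by Proposition 3(i). ∎

### Proof of Theorem 3

Here $w=Z_N$, $h=F_N-\pi(f)$, $wh=\Sigma_N/N$ and $\psi^2=\max\{h^2,(wh)^2\}$. Also $\delta=\delta_N\to0$, by the law of large numbers in $L^1$.

**(a)** We have
$$\tfrac12(\mathrm{MSE}_N+\sigma^2/N)\le\mu(\psi^2)\le\mathrm{MSE}_N+\sigma^2/N .$$
The lower bound is now Proposition 3(iii). If $\mu(\psi^2)<\infty$, then Proposition 3(ii) and $\delta+d\le2$ give
$$\mathbb E(H_N-\pi(f))^2\le2\mu(h^2)+88(1-\delta)^{-4}\mu(\psi^2),$$
which proves the upper bound. Unbiasedness is Proposition 3(i).

**(b)** By the central limit theorem, $\sqrt N\,h(\xi_0)$ converges in law to $\mathcal N(0,\sigma^2)$. So does $\sqrt N(H_N-\pi(f))$, because $\mathbb P(\tau>1)\le\mathbb E\tau-1\to0$.

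If $N\,\mathrm{MSE}_N\to\sigma^2$, then $Nh^2$ is UI. Hence $N\psi^2$ is UI, and Lemma 4 applies.

Conversely, suppose $N\,\mathbb E(H_N-\pi(f))^2\to\sigma^2$. Then $N(H_N-\pi(f))^2$ is UI, and by (24) so is $Nh^2\mathbf 1\{w\le1\}$. Also $Nh^2\mathbf 1\{w>1\}\le\Sigma_N^2/N$. Thus $Nh^2$ is UI, and $N\,\mathrm{MSE}_N\to\sigma^2$.

**(c)** On $\{Z_N\ge\frac12\}$ we have $Nh^2\le4\Sigma_N^2/N$, which is UI. So it suffices to show that $N\,\mathbb E[h^2;Z_N<\frac12]\to0$. The weights are nonnegative with mean $1$, so Chernoff's bound gives $\mathbb P(S_{N-1}<N/2)\le Ce^{-cN}$.

If $q(f^2)<\infty$, use $h^2\le\sum_i\bar f(X_i)^2$ to get
$$\mathbb E[h^2;Z_N<\tfrac12]\le Nq(\bar f^2)\,\mathbb P(S_{N-1}<N/2).$$

If $q(\omega^{-\gamma})<\infty$, use $h^2\le N\sum_i\omega_i^2\bar f(X_i)^2/(S_N-\omega_i)^2$ and Cauchy–Schwarz to get
$$\mathbb E[h^2;Z_N<\tfrac12]\le N^2\sigma^2\,\big(\mathbb ES_{N-1}^{-4}\big)^{1/2}\,\mathbb P(S_{N-1}<N/2)^{1/2}.$$
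Fix an integer $j\ge4/\gamma$. For $N>j$ we have $S_{N-1}\ge(\omega_1\cdots\omega_j)^{1/j}$, so $\mathbb ES_{N-1}^{-4}\le q(\omega^{-4/j})^j<\infty$.

In both cases the bound is exponentially small in $N$. ∎

### Proof of Theorem 4

We use three standard facts of renewal theory:

- $\bar N:=\mathbb E\kappa$ is finite for every $b$;
- $\bar N/b\to1/\mathcal Z$ as $b\to\infty$;
- $\kappa/b\to1/\mathcal Z$ almost surely as $b\to\infty$.

By Scheffé's lemma, they imply $\kappa/\bar N\to1$ in $L^1$.

Let $\mu$ be the law of a stopped block, and let $w=S_\kappa/\bar N$. Wald's identity gives
$$\mu(w)=1,\qquad\nu(|F|)\le\pi(|f|),\qquad\nu(F)=\pi(f).$$
So Section 6 applies, with $wh=\Sigma_\kappa/\bar N$.

The stopping rule bounds $w$ from below:
$$w\ge w_0:=\frac b{\mathcal Z\bar N}\in(0,1].$$
Consequently $\delta\le1-w_0$ and $\psi\le|wh|/w_0$. In particular $\mu(\psi)<\infty$. Proposition 3(i) and the identity (25) now give unbiasedness and finite expected cost for every $b$.

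Now assume $\sigma^2<\infty$. For every integer $j\ge0$,
$$\Sigma_\kappa-\Sigma_j=\sum_{i\ge1}\omega_i\bar f(X_i)\big(\mathbf 1\{\kappa\ge i\}-\mathbf 1\{j\ge i\}\big).$$
The indicators depend only on $X_1,\dots,X_{i-1}$, so the summands are orthogonal. Hence
$$\mathbb E(\Sigma_\kappa-\Sigma_j)^2=\sigma^2\,\mathbb E|\kappa-j|.\tag{26}$$

With $j=0$, this gives $\bar N\mu(w^2h^2)=\sigma^2$. So $\mu(\psi^2)<\infty$, and Proposition 3(ii) gives finite variance for every $b$.

Finally, let $b\to\infty$ along any sequence. Then $w_0\to1$, so $\delta\to0$. With $j=\lfloor\bar N\rfloor$, equation (26) shows that $\Sigma_\kappa/\sqrt{\bar N}-\Sigma_j/\sqrt j\to0$ in $L^2$. Thus $\Sigma_\kappa^2/\bar N$ is UI, and so is
$$\bar N\psi^2\le w_0^{-2}\,\Sigma_\kappa^2/\bar N .$$
Lemma 4 completes the proof. ∎
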